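\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of a particle limit]{A short proof of the particle limit for aggregation-diffusion equations with nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of a theorem of Fagioli and Radici: a nonlocal follow-the-leader scheme on a bounded interval converges, along a subsequence, to an $L^\infty\cap BV$ weak solution of an aggregation-diffusion equation with nonlinear mobility and possibly strongly degenerate diffusion. One sign property of the particle velocities gives the maximum principle and the total variation bound. One summation by parts gives consistency and compactness in time. No lower bound on the density, Wasserstein distance or Aubin--Lions lemma is needed. The theorem also asserts bounded variation in time, which the original argument does not address. We prove this by comparing the limit with its parabolic dilations.
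\end{abstract}
\maketitle

\section{Introduction}

Cells and animals gather under long-range attraction, spread under short-range repulsion, and stop gathering when they are crowded \cite{MEK,PH}. Such a population can be described by the positions of its members or by a density, and one would like to derive the second description from the first. In one dimension a standard model for the density is
\[
\partial_t\rho=\partial_{xx}\phi(\rho)+\partial_x\big(f(\rho)\,K'*\rho\big),\qquad f(\rho)=\rho v(\rho).
\]
Here $K$ is an attractive kernel, $v$ vanishes at high densities, and $\phi$ is nondecreasing and may be constant on whole intervals.

Deterministic particle methods for diffusion go back to Russo \cite{Ru}; see also \cite{GT,MO}. For conservation laws, the convergence of the follow-the-leader scheme was proved by Di Francesco and Rosini \cite{DR}, and a short proof was given by Holden and Risebro \cite{HR}. Nonlocal fluxes without diffusion are treated in \cite{DFR,RS}, and non-monotone velocities in \cite{DF}. Fagioli and Radici \cite{FR} combined diffusion, nonlocal attraction and nonlinear mobility, and their theorem is the subject of this paper. Daneri, Radici and Runa \cite{DRR} later used energy estimates for a related scheme on the torus and the line. They need no $BV$ assumption, but their diffusion comes from a logarithmic or power-law energy.

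With $\Omega_T=(0,T)\times(0,\ell)$ and $\rho$ extended by zero in the convolution, the problem is
\begin{equation}\label{main}
\begin{cases}
\partial_t\rho=\partial_{xx}\phi(\rho)+\partial_x\big(f(\rho)K'*\rho\big)&\text{in }\Omega_T,\\
\partial_x\phi(\rho)+f(\rho)K'*\rho=0&\text{at }x=0,\ell,\\
\rho(0,\cdot)=\bar\rho.
\end{cases}
\end{equation}
We assume:
\begin{itemize}
\item[(In)] $\bar\rho\in BV(0,\ell)$, $0\le\bar\rho\le M$, and $\int_0^\ell\bar\rho=\sigma>0$;
\item[(Diff)] $\phi$ is Lipschitz and nondecreasing on $[0,\infty)$, with $\phi(0)=0$;
\item[(Vel)] $v$ is Lipschitz and nonincreasing on $[0,\infty)$, and vanishes on $[M,\infty)$;
\item[(Ker)] $K$ is even, $K'\ge0$ on $[0,\ell]$, and $K',K''$ are Lipschitz on $[-\ell,\ell]$.
\end{itemize}
These conditions contain those of \cite{FR}, once the constant $M$ there is replaced by $\max\{M,M/\sigma\}$. We read the piecewise $C^1$ velocity of \cite{FR} as Lipschitz, as the proofs there do. We do not assume that $\bar\rho$ is bounded away from zero.

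The argument of \cite{FR} uses two-sided bounds on the particle distances, a term-by-term estimate of the total variation, a Wasserstein estimate, a generalized Aubin--Lions lemma, and an expansion of the weak formulation. Our Propositions \ref{maxp}, \ref{tv} and \ref{cons}, each proved in a few lines, replace all of these. The sign property behind the first two is a Lagrangian form of Osher's E-scheme condition \cite{Os}, used as in Harten's lemma \cite{Ha}. The link with monotone difference schemes is exploited in \cite{HR,DF}, and zero exterior densities are used in \cite{RS}.

The theorem of \cite{FR} also states that the limit is $BV$ in $(t,x)$ jointly. The estimates there control only the variation in $x$, so this point needs a separate argument, which takes up the longer part of our proof. It rests on scaling and $L^1$ stability. On the whole space, for a flux independent of $(t,x)$, the time estimate we need was deduced in this way by Alibaud, Cifani and Jakobsen \cite[Corollary 3.6]{ACJ} from the Cockburn--Gripenberg estimate \cite{CG}. We localize the scaling to accommodate the boundary. The stability inequality comes from the doubling of variables of Kru\v{z}kov and Carrillo \cite{Kr,Ca}, in the form developed in \cite{CP,BK,KR}. The lack of regularity of the flux at the boundary is a known obstacle \cite{AG}, and we overcome it with a test function built from the primitive of $\rho$. All these steps are proved below, and no result of \cite{FR} is used.

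Section 2 introduces the scheme, states the theorem and proves the maximum principle. Section 3 proves convergence to a weak solution. Section 4 bounds the variation in time, and Section 5 contains closing comments.

\section{Particle approximation and statement of the main result}

Let $N\ge2$ and $h=\sigma/N$. At $t=0$ choose $0=x_0<\dots<x_N=\ell$ so that $\bar\rho$ has mass $h$ between consecutive points. Set
\[
d_i=x_{i+1}-x_i,\qquad R_i=\frac h{d_i},\qquad a_i=-h\sum_{j>i}K'(x_i-x_j),\qquad b_i=h\sum_{j<i}K'(x_i-x_j).
\]
By (Ker), $a_i,b_i\ge0$ while the particles are ordered. We put $R_{-1}=R_N=0$ and write $\Delta_iR=R_i-R_{i-1}$ and $\Delta_ig=g(R_i)-g(R_{i-1})$. The particles move according to
\begin{equation}\label{ode}
\dot x_0=\dot x_N=0,\qquad \dot x_i=-\frac{\Delta_i\phi}h+v(R_i)a_i-v(R_{i-1})b_i\quad(1\le i\le N-1),
\end{equation}
and the discrete density is $\rho^N=\sum_{i=0}^{N-1}R_i\chi_{[x_i,x_{i+1})}$.

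For $\sigma=1$, the normalization adopted in the proofs of \cite{FR}, this is their scheme. For other masses, the formulas printed in \cite{FR} have $1/N$ in place of $h$ in the velocities. That system is \eqref{ode} for the pair $(\sigma\phi,K/\sigma)$, so it is covered too, with these coefficients in the limit equation.

\begin{defn}[Weak solution]\label{weakdef}
Call $\varphi\in C^\infty(\overline{\Omega}_T)$ \emph{admissible} if $\varphi_x=0$ at $x=0,\ell$. A bounded nonnegative $\rho\in C([0,T];L^1(0,\ell))$ is a \emph{weak solution} of \eqref{main} if $\rho(0)=\bar\rho$ and, for all admissible $\varphi$ and $0\le s\le t\le T$,
\begin{equation}\label{weak}
\Big[\int_0^\ell\rho\varphi\,dx\Big]_s^t=\int_s^t\!\!\int_0^\ell\big(\rho\varphi_t+\phi(\rho)\varphi_{xx}-f(\rho)(K'*\rho)\varphi_x\big).
\end{equation}
\end{defn}

For $\varphi$ vanishing at times $0$ and $T$ this gives the identity required in \cite{FR}.

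\begin{thm}\label{mainthm}
Assume (In), (Diff), (Vel) and (Ker), and let $T>0$. Then \eqref{ode} has a unique solution on $[0,T]$, and a subsequence of $\rho^N$ converges strongly in $L^1(\Omega_T)$ to a weak solution $\rho\in L^\infty\cap BV(\Omega_T)$ of \eqref{main}. Moreover,
\begin{equation}\label{time}
\|\rho(t)-\rho(s)\|_{L^1(0,\ell)}\le C\,|\sqrt t-\sqrt s|\qquad\text{for all }s,t\in[0,T].
\end{equation}
\end{thm}

Constants, including those in $O(\cdot)$, depend only on the data, on $T$, and on any test function or entropy fixed in the statement at hand. Sums without limits run over $1\le i\le N-1$, and $\sign0=0$.

Consider the field $V^N(t,x)=-h\sum_{j=0}^NK'(x-x_j(t))$. On $[0,\ell]$, both $V^N$ and $V^N_x$ are bounded and Lipschitz in $x$, uniformly in $N$ and $t$. Also $V^N(x_i)=a_i-b_i$. Hence, for $1\le i\le N-1$ and any $k\ge0$,
\begin{equation}\label{key}
\dot x_i-v(k)V^N(x_i)=-\frac{\Delta_i\phi}h+\big(v(R_i)-v(k)\big)a_i+\big(v(k)-v(R_{i-1})\big)b_i.
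\end{equation}
The sign property is this: \emph{if $k$ lies between $R_{i-1}$ and $R_i$, each of the three terms on the right vanishes or has the sign of $-\Delta_iR$.}

We apply it at the two ends of the $i$-th cell, $0\le i\le N-1$. Put $s_i=\sign\Delta_iR$ and
\[
e_i^-=\dot x_i-v(R_i)V^N(x_i),\qquad e_i^+=\dot x_{i+1}-v(R_i)V^N(x_{i+1}).
\]
Then
\begin{equation}\label{signs}
s_ie_i^-=-|e_i^-|,\qquad s_{i+1}e_i^+=-|e_i^+|.
\end{equation}
This holds at the walls as well, because $s_0=1$ and $e_0^-=-v(R_0)a_0\le0$, while $s_N=-1$ and $e_{N-1}^+=v(R_{N-1})b_N\ge0$. Since $d_i\dot R_i=-R_i(\dot x_{i+1}-\dot x_i)$, the mean value theorem gives $y_i\in(x_i,x_{i+1})$ with
\begin{equation}\label{Rdot}
\dot R_i=\frac{R_i}{d_i}(e_i^--e_i^+)-f(R_i)V^N_x(y_i).
\end{equation}

\begin{prop}[Discrete maximum principle]\label{maxp}
System \eqref{ode} has a unique solution on $[0,T]$, and $0<R_i\le M$ for $0\le i\le N-1$.
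\end{prop}

\begin{proof}
The right-hand side of \eqref{ode} is locally Lipschitz on strictly ordered configurations, and $R_i(0)\le M$. Suppose that $R_i=\max_jR_j>M$. Then $s_i\ge0\ge s_{i+1}$, so $e_i^-\le0\le e_i^+$ by \eqref{signs}. As $f(R_i)=0$, \eqref{Rdot} gives $\dot R_i\le0$. Thus the locally Lipschitz function $\max_jR_j$ never exceeds $M$. Hence $d_i\ge h/M$, and the solution is global.
\end{proof}

\begin{rem}
The lower bound on $R_i$ stated in \cite[Proposition 2.1]{FR} can fail at the walls, so it matters that we do not use it. Take $\ell=1$, $\bar\rho=1$, $\phi=0$, $v(k)=(2-k)_+$ and $K(x)=x^2/2$. The speeds are bounded, and $\max_jR_j\le1+Ct$ by the argument above. So for large $N$, on a time interval independent of $N$, we have $v(R_1)\ge\frac12$, $a_1\ge\frac14$ and $b_1\le h$. There $\dot x_1\ge\frac1{16}$, and $R_0(t)\le16/(Nt)$.
\end{rem}

\section{Proof of the main result}

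In this section we prove all of Theorem \ref{mainthm} except the bound on the variation in time. Here $TV$ is the total variation in $x$ of a function extended by zero.

\begin{thm}\label{conv}
There is a weak solution $\rho$ of \eqref{main}, with $0\le\rho\le M$ and $TV[\rho(t)]\le C$, such that along a subsequence $\rho^N(t)\to\rho(t)$ in $L^1(0,\ell)$ for every $t\in[0,T]$. In particular $\rho^N\to\rho$ in $L^1(\Omega_T)$.
\end{thm}

\begin{prop}\label{tv}
$TV[\rho^N(t)]=\sum_{i=0}^N|\Delta_iR|\le C$ for all $N$ and $t\in[0,T]$.
\end{prop}

\begin{proof}
By \eqref{signs}, $(s_i-s_{i+1})(e_i^--e_i^+)\le0$. Put $g_i=f(R_i)V^N_x(y_i)$ and $g_{-1}=g_N=0$. By \eqref{Rdot}, for a.e.\ $t$,
\[
\frac d{dt}TV[\rho^N]=\sum_{i=0}^{N-1}(s_i-s_{i+1})\dot R_i\le\sum_{i=0}^N|g_i-g_{i-1}|\le C\,TV[\rho^N]+C\sum(y_i-y_{i-1}).
\]
The last sum is at most $\ell$. The $R_i(0)$ are averages of $\bar\rho$, so $TV[\rho^N(0)]\le TV[\bar\rho]$, and Gronwall's lemma concludes.
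\end{proof}

We record three elementary facts. First, each cell has mass $h$, so for Lipschitz $\psi$
\begin{equation}\label{quad}
\sum_{i=0}^{N-1}\Big|\int_{x_i}^{x_{i+1}}\rho^N\psi\,dx-h\psi(x_i)\Big|\le h\ell\Lip\psi.
\end{equation}
In particular $V^N=-K'*\rho^N+O(h)$ and $V^N_x=-K''*\rho^N+O(h)$. Second, if also $\psi(0)=\psi(\ell)=0$, summation by parts gives
\begin{equation}\label{parts}
\sum\psi(x_i)\Delta_ig=-\int_0^\ell g(\rho^N)\psi_x\,dx.
\end{equation}
Third, \eqref{key} with $k=R_i$ gives, for $1\le i\le N-1$,
\begin{equation}\label{vel}
h\dot x_i=-\Delta_i\phi+hv(R_i)V^N(x_i)+O(h|\Delta_iR|).
\end{equation}

\begin{prop}\label{cons}
For each admissible $\varphi$, the density $\rho^N$ satisfies \eqref{weak} up to an error $O(h)$, uniformly in $s$ and $t$.
\end{prop}

\begin{proof}
By \eqref{vel} and Proposition \ref{tv}, and then by \eqref{quad} and \eqref{parts},
\begin{align*}
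\frac d{dt}\,h\sum_{i=0}^{N-1}\varphi(t,x_i)
&=h\sum_{i=0}^{N-1}\varphi_t(x_i)-\sum\varphi_x(x_i)\Delta_i\phi+h\sum v(R_i)(V^N\varphi_x)(x_i)+O(h)\\
&=\int_0^\ell\big(\rho^N\varphi_t+\phi(\rho^N)\varphi_{xx}-f(\rho^N)(K'*\rho^N)\varphi_x\big)dx+O(h).
\end{align*}
Integrate in time and apply \eqref{quad} on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By Proposition \ref{tv} and Helly's theorem, all the $\rho^N(t)$ lie in one compact subset of $L^1(0,\ell)$. On this set, convergence in distributions is equivalent to convergence in $L^1$. Choose a subsequence that converges at all rational times. For $\varphi\in C_c^\infty(0,\ell)$, Proposition \ref{cons} gives
\[
\Big|\int_0^\ell\big(\rho^N(t)-\rho^N(s)\big)\varphi\,dx\Big|\le C(|t-s|+h).
\]
So the subsequence converges at every time, and the limit $\rho$ is continuous with values in $L^1$. Since $\rho^N(0)$ and $\bar\rho$ have the same mass in each cell, $\rho(0)=\bar\rho$. The bounds on $\rho^N$ pass to the limit, and so does the identity in Proposition \ref{cons}, by dominated convergence.
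\end{proof}

\section{Bounded variation in time}

It remains to prove \eqref{time} for the limit $\rho$ of Theorem \ref{conv}. We derive an entropy inequality, use it to compare $\rho$ with a dilation of itself, and check that the boundary does not spoil the comparison. Put $V=-K'*\rho$ and $B(k)=\int_0^k\sqrt{\phi'}$.

We will use the following chain rule: if $B(\rho(t))\in H^1(0,\ell)$ and $g$ is continuous, then
\begin{equation}\label{chain}
\partial_x\int_0^\rho g\,dB=g(\rho)B(\rho)_x.
\end{equation}
Indeed, $\int_0^kg\,dB=\Gamma(B(k))$ with $\Gamma$ Lipschitz. We have $\Gamma'(B(k))=g(k)$ except at the countably many values that $B$ takes more than once, and $B(\rho)_x=0$ a.e.\ where $B(\rho)$ takes one of these.

\begin{prop}[Entropy inequality]\label{ent}
We have $B(\rho)_x\in L^2(\Omega_T)$. Let $\eta$ be smooth and convex, and let $P'=\eta'\phi'$, $Q'=\eta''f$ and $q=\eta'f-Q$. Then for $0\le\varphi\in C_c^\infty(\Omega_T)$,
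\begin{equation}\label{entropy}
\iint\big(\eta(\rho)\varphi_t+P(\rho)\varphi_{xx}+q(\rho)V\varphi_x-Q(\rho)V_x\varphi\big)\ge\iint\eta''(\rho)|B(\rho)_x|^2\varphi.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{vel} and Proposition \ref{tv}, $\frac d{dt}\int\rho^N\log\rho^N=\sum\dot x_i\Delta_iR\le C-\frac1h\sum\Delta_i\phi\,\Delta_iR$. Hence
\begin{equation}\label{energy}
\int_0^T\frac1h\sum\Delta_i\phi\,\Delta_iR\,dt\le C.
\end{equation}
In particular $\delta_N:=h+\max_{0<i<N}|\Delta_i\phi|$ tends to $0$ in $L^2(0,T)$. Note that $h|\dot x_i|\le C\delta_N$.

Let $\pi$ be smooth and nondecreasing on $[0,M]$, let $G(k)=\int_0^k\sqrt{\pi'}\,dB$, and let $\xi\in C_c^\infty(\Omega_T)$. By Cauchy--Schwarz,
\[
\tfrac1h\Delta_i\phi\,\Delta_i\pi\ge\tfrac1h(\Delta_iG)^2\ge2\xi(x_i)\Delta_iG-h\xi(x_i)^2.
\]
So for every smooth $\varphi\ge0$, \eqref{quad} and \eqref{parts} give
\begin{equation}\label{lsc}
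\liminf_{N\to\infty}\int_0^T\frac1h\sum\varphi(x_i)\Delta_i\phi\,\Delta_i\pi\,dt\ge-\iint\big(2G(\rho)(\varphi\xi)_x+\rho\varphi\xi^2\big).
\end{equation}
For $\varphi=1$ and $\pi(k)=k$, this and \eqref{energy} show that $B(\rho)_x\in L^2$. From now on let $\pi(k)=k\eta'(k)-\eta(k)$, so that $\pi'=k\eta''$, and let $\varphi$ be as in the statement. By \eqref{chain}, the right side of \eqref{lsc} equals $\iint\varphi\big(2\xi\sqrt{\rho\eta''(\rho)}\,B(\rho)_x-\rho\xi^2\big)$. Its supremum over $\xi$ is the right side of \eqref{entropy}, because $B(\rho)_x=0$ a.e.\ on $\{\rho=0\}$.

Let $\bar\varphi_i$ be the mean of $\varphi(t,\cdot)$ on the $i$-th cell. Using $d_i\dot R_i=-R_i(\dot x_{i+1}-\dot x_i)$ and summing by parts,
\[
\frac d{dt}\int\eta(\rho^N)\varphi-\int\eta(\rho^N)\varphi_t=\sum\dot x_i\big[R_i\eta'(R_i)\bar\varphi_i-R_{i-1}\eta'(R_{i-1})\bar\varphi_{i-1}-\varphi(x_i)\Delta_i\eta\big].
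\]
By Taylor's formula at $x_i$, the bracket is
\[
\varphi(x_i)\Delta_i\pi+h\eta'(R_i)\varphi_x(x_i)+h\,O(d_i+d_{i-1}+|\Delta_iR|).
\]
The remainders contribute $O(\delta_N)$ in total. Since $\eta'(R_i)\Delta_i\phi=\Delta_iP+O(\delta_N|\Delta_iR|)$, the middle terms contribute, as in Proposition \ref{cons},
\[
\int\big(P(\rho^N)\varphi_{xx}+\eta'(\rho^N)f(\rho^N)V^N\varphi_x\big)+O(\delta_N).
\]
For the first terms, multiply \eqref{key} by $\pi'(k)\ge0$ and integrate from $R_{i-1}$ to $R_i$. As $v\pi'=Q'$, the sign property gives
\[
\dot x_i\Delta_i\pi\le V^N(x_i)\Delta_iQ-\tfrac1h\Delta_i\phi\,\Delta_i\pi,
\]
and $\sum(\varphi V^N)(x_i)\Delta_iQ=-\int Q(\rho^N)(\varphi V^N)_x$ by \eqref{parts}. Integrating in time and using \eqref{lsc} yields \eqref{entropy}.
\end{proof}

Since $|\phi(k)-\phi(l)|\le C|B(k)-B(l)|$, the flux $J=f(\rho)V-\phi(\rho)_x$ lies in $L^2(\Omega_T)$. The bound on $TV[\rho(t)]$ gives $\|J(t)\|_{L^1}\le C$. Let $F(t,x)=\int_0^x\rho(t,y)\,dy$. Testing \eqref{weak} with $\int_x^\ell\psi\,dy$, where $\psi\in C_c^\infty(\Omega_T)$, gives $F_t=-J$. Thus $F\in C(\overline\Omega_T)\cap H^1(\Omega_T)$, and $F$ is Lipschitz in time with values in $L^1$. From
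\[
V(t,x)=-\sigma K'(x-\ell)-\int_0^\ell K''(x-y)F(t,y)\,dy
\]
we see that $V$ and $V_x$ are Lipschitz in $(t,x)$.

Fix a centre $c\in[0,\ell]$ and $\lambda=1-\eps\in[\frac12,1)$. Constants below do not depend on $c$ or $\eps$. On $\Omega_T$ define
\[
(\tilde\rho,\tilde V,\tilde J)(t,x)=(\rho,\lambda V,\lambda J)\big(\lambda^2t,\,c+\lambda(x-c)\big).
\]
Then \eqref{entropy} holds for $(\tilde\rho,\tilde V)$, and $|V-\tilde V|+|V_x-\tilde V_x|\le C\eps$. Set $w=\rho-\tilde\rho$, $e=f(\tilde\rho)(V-\tilde V)=O(\eps)$, and
\begin{equation}\label{Theta}
\Theta=\sign(w)\big(f(\rho)-f(\tilde\rho)\big)V-|\phi(\rho)-\phi(\tilde\rho)|_x=\sign(w)(J-\tilde J-e).
\end{equation}

\begin{prop}[Comparison with a dilation]\label{kato}
Let $\mu=C\eps\,(dx+|\partial_x\tilde\rho(t)|)\,dt$, with $C$ large enough. If $0\le\varphi\in C(\overline\Omega_T)\cap H^1(\Omega_T)$ vanishes at $x=0,\ell$, then for $0\le s\le t\le T$
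\begin{equation}\label{Kato}
\Big[\int_0^\ell|w|\varphi\,dx\Big]_s^t\le\int_s^t\!\!\int_0^\ell\big(|w|\varphi_t+\Theta\varphi_x\big)+\int_s^t\!\!\int_0^\ell\varphi\,d\mu.
\end{equation}
\end{prop}

\begin{proof}
Since $w\in C([0,T];L^1)$ and $\Theta\in L^2$, by approximation it suffices to treat $\varphi\in C_c^\infty(\Omega_T)$ and the interval $[0,T]$. Write $u=\rho(t,x)$, $\tilde u=\tilde\rho(s,y)$ and $\psi=\varphi(s,y)\omega(t-s,x-y)$, where $\omega$ is a mollifier of small radius $\nu$. Integrals in this proof are over $(t,x,s,y)$.

Let $\eta$ be even, with $\eta(0)=0$ and $\eta''/2$ a mollifier. Let $P(k,l)$, $Q(k,l)$, $q(k,l)$ be the functions attached to the entropy $k\mapsto\eta(k-l)$, normalized to vanish at $k=l$. Apply \eqref{entropy} to $u$ with $l=\tilde u$ and to $\tilde u$ with $l=u$, integrate in the other variables, and add. The sum of the right sides is at least
\[
2\int\eta''(u-\tilde u)B(u)_xB(\tilde u)_y\,\psi=-2\int H(u,\tilde u)\psi_{xy},
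\]
where $H(k,l)=\frac12\int_l^k\!\int_l^k\eta''(\kappa-\kappa')\,dB(\kappa)\,dB(\kappa')$. To check the equality, note that $H(k,l)$ differs from $-\int_0^k\!\int_0^l\eta''(\kappa-\kappa')\,dB\,dB$ by functions of one variable. Then approximate $\eta''$ uniformly by polynomials and use \eqref{chain} in $x$ and in $y$.

Now let $\eta\to|\cdot|$. Pointwise and boundedly, $P$ and $H$ tend to $|\phi(k)-\phi(l)|$, $Q$ tends to $\sign(k-l)f(l)$, and $q$ tends to $q_0(k,l)=\sign(k-l)(f(k)-f(l))$. With $V=V(t,x)$ and $\tilde V=\tilde V(s,y)$, we obtain
\begin{multline*}
\int\Big(|u-\tilde u|(\psi_t+\psi_s)+|\phi(u)-\phi(\tilde u)|(\partial_x+\partial_y)^2\psi+q_0(u,\tilde u)V(\psi_x+\psi_y)\Big)\\
\ge-\int\Big(q_0(u,\tilde u)\,\partial_y\big((\tilde V-V)\psi\big)+\sign(u-\tilde u)f(\tilde u)(\tilde V_y-V_x)\psi\Big).
\end{multline*}
On the support of $\psi$, both $\tilde V-V$ and $\tilde V_y-V_x$ are $O(\eps+\nu)$. Also $q_0(k,\cdot)$ is Lipschitz, uniformly in $k$. Integrating the first term by parts in $y$, we see that the right side is at least $-(1+\nu/\eps)\iint\varphi\,d\mu$. On the left the derivatives fall only on $\varphi$, so $\nu\to0$ gives the claim.
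\end{proof}

\begin{prop}[Flux at the boundary]\label{bdry}
We have $|J|\le C/t$ a.e.\ in $\Omega_T$. If $c=0$ and $0<s<t\le T$, then
\begin{equation}\label{trace}
\limsup_{\delta\to0}\int_s^t\frac1\delta\int_0^\delta\Theta\le C\eps(t-s).
\end{equation}
\end{prop}

\begin{proof}
Let $c=0$ and $Z(t,x)=F(t,x)-\lambda^{-1}F(\lambda^2t,\lambda x)$. Then $Z_x=w$ and $Z_t=\tilde J-J$, so \eqref{Theta} gives
\[
|w|Z_t+\Theta Z_x=-|w|e.
\]
Choose $A$, independent of $\eps$, such that $|e|\le A\eps$ everywhere and $|Z|\le A\eps$ at $t=0$ and at $x=0,\ell$. For $m>0$, the function
\[
\varphi=\min\big\{1,\,m\big(|Z|-A\eps(1+t)\big)_+\big\}
\]
vanishes on these three sides and satisfies $|w|\varphi_t+\Theta\varphi_x\le0$. Using it in \eqref{Kato} and letting $m\to\infty$, we get
\[
\int_{\{|Z(t,\cdot)|>A\eps(1+t)\}}|Z_x|\,dx\le\mu(\Omega_T)\le C\eps.
\]
As $Z(t,0)=0$, it follows that $|Z|\le C\eps$. Hence $|F(t,x)-F(\lambda^2t,x)|\le C\eps$, and $\eps\to0$ gives $|J|\le C/t$.

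In particular $J$, $\tilde J$ and $\Theta$ are bounded after time $s$. Let $\theta$ be the sign of the trace $w(\cdot,0+)$. At a.e.\ time,
\[
\limsup_{\delta\to0}\frac1\delta\int_0^\delta\big(\Theta-\theta(J-\tilde J)\big)dx\le C\eps.
\]
Indeed, if $\theta\ne0$, the integrand equals $-\theta e$ near $x=0$. If $\theta=0$, then $|\phi(\rho)-\phi(\tilde\rho)|$ vanishes at $x=0$, so by \eqref{Theta} the mean is at most $\frac C\delta\int_0^\delta|w|\,dx$, which tends to $0$.

Finally, $\frac1\delta\int_0^\delta(J-\tilde J)\,dx=-\partial_t\big(\frac1\delta\int_0^\delta Z\,dx\big)$ is bounded on $(s,t)$ and tends to $0$ in distributions, since $|Z|\le Cx$. It therefore tends to $0$ weakly-$*$ in $L^\infty(s,t)$. Testing it with $\theta$ and using Fatou's lemma gives \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $t_0\in(0,T]$. Let $n=\lceil\sqrt{T/t_0}\,\rceil$ and $r=\ell/n$, so that $r$ is comparable to $\sqrt{t_0}$. For $0\le j\le n$ let $I_j=(jr-r,jr+r)\cap(0,\ell)$, and let $\zeta_j=\cos^2\big(\pi(x-jr)/2r\big)$ on $\overline{I_j}$ and $\zeta_j=0$ elsewhere in $[0,\ell]$. Then $\sum_j\zeta_j=1$. Each $\zeta_j'$ is Lipschitz and vanishes at $0$ and $\ell$, and $|\zeta_j'|+|\zeta_j''|\le Cr^{-2}$.

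Let $w_j,\Theta_j,\mu_j$ correspond to the centre $c=jr$. Use \eqref{Kato} with $\varphi=\zeta_j\min\{1,x/\delta,(\ell-x)/\delta\}$, and let $\delta\to0$ and then $s\to0$. An endpoint where $\zeta_j=0$ contributes nothing, because $\Theta_j$ is bounded after time $s$. The two remaining cases are $j=0$ at $x=0$ and its mirror image $j=n$ at $x=\ell$. By \eqref{trace}, each contributes at most $C\eps t$. Integrating $\int\Theta_j\zeta_j'$ by parts and summing over $j$, we find
\begin{equation}\label{sum}
\sum_{j=0}^n\Big[\int_0^\ell\zeta_j|w_j|\,dx\Big]_0^t\le\frac C{r^2}\int_0^t\sum_{j=0}^n\int_{I_j}|w_j|+C\eps t.
\end{equation}
Here we used $\sum_j\mu_j((0,t)\times I_j)\le C\eps t$. This holds because the $j$-th dilation maps $I_j$ into itself and each point lies in at most two of the $I_j$.

The $j$-th dilation moves the points of $I_j$ by at most $\eps r$. So the bound on $TV[\rho]$ gives
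\[
\sum_{j=0}^n\big\|w_j(t)-\big(\rho(t)-\rho(\lambda^2t)\big)\big\|_{L^1(I_j)}\le C\eps r\qquad(0\le t\le T).
\]
Therefore \eqref{sum} shows that $E(t)=\|\rho(t)-\rho(\lambda^2t)\|_{L^1(0,\ell)}$ satisfies
\[
E(t)\le C\eps\Big(r+t+\frac tr\Big)+\frac C{r^2}\int_0^tE\le C\eps\sqrt{t_0}+\frac C{t_0}\int_0^tE\qquad(0\le t\le t_0).
\]
By Gronwall's lemma, $E(t_0)\le C\eps\sqrt{t_0}=C\big(\sqrt{t_0}-\sqrt{\lambda^2t_0}\big)$. This is \eqref{time} for $t/4\le s\le t$. The general case follows by adding such estimates and using continuity at $t=0$.

By \eqref{time}, $\partial_t\rho$ is a finite measure on $\Omega_T$. By Theorem \ref{conv}, so is $\partial_x\rho$. Hence $\rho\in L^\infty\cap BV(\Omega_T)$, and the other assertions are contained in Proposition \ref{maxp} and Theorem \ref{conv}.
\end{proof}

\section{Conclusions and perspectives}

The convergence of the scheme rests on the identity \eqref{key} and on testing the equation at the particles. Attraction enters only through the inequalities $a_i,b_i\ge0$. These also let the walls be treated as jumps to zero density, so the formation of vacuum causes no difficulty.

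The bound on the variation in time is proved for the limit, because a dilation changes the particle mass. We do not know whether the densities $\rho^N$ themselves are bounded in $BV(\Omega_T)$. A direct proof of such a bound would replace Section 4.

\end{document}
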